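\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\T}{\mathrm T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The spectral Tur\'an problem:\\ the sharp range of spectral consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph family $\HH$ is spectral-consistent if, for large $n$, every $n$-vertex $\HH$-free graph of maximum spectral radius also has the maximum number of edges. Fang, Goryainov, Krotov, Lin and Zhai proved this for finite families under two hypotheses: the decomposition family contains a matching, and some edge-extremal graph is the join of an optimal bounded graph with a nearly Tur\'an graph.

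We show that the second hypothesis is enough, even for infinite families, and we determine asymptotically how large $n$ has to be. Suppose that for each $m\ge m_0$ some edge-extremal graph of order $m$ is the join of an optimal $s$-vertex graph having $u$ non-edges with a graph having $c$ more edges than $T_p(m-s)$. Then all spectral extremal graphs of order $n\ge\max\{n_0(p),\,1.54m_0,\,5c^2+9u^2\}$ are edge-extremal. The parameters $m_0,s,c,u$ may grow with $n$, and we find the best possible constants for every $p\ge2$ and every limiting ratio $s/n$.
\end{abstract}

\noindent\textbf{Keywords:} spectral-consistent; Tur\'an number; decomposition family; stability

\noindent\textbf{AMS Classification:} 05C35; 05C50

\section{Introduction}

Let $\HH$ be a family of finite graphs; the family itself may be infinite. A graph is \emph{$\HH$-free} if none of its subgraphs belongs to $\HH$. Among the $\HH$-free graphs of order $n$, those with the most edges form the set $\EX(n,\HH)$, and their size is $\ex(n,\HH)$. Those whose adjacency spectral radius $\rho$ is largest form the set $\SPEX(n,\HH)$. Following \cite{FGKLZ}, we call $\HH$ \emph{spectral-consistent} if $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ for all large $n$. Liu and Ning \cite{LN} asked which graphs have this property.

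Write $T_p(n)$ for the $p$-partite Tur\'an graph and $t_p(n)$ for its size. Settling a conjecture of Cioab\u a, Desai and Tait \cite{CDT}, Wang, Kang and Xue \cite{WKX} showed that a graph $H$ with $\ex(n,H)=t_p(n)+O(1)$ is spectral-consistent. Fang, Tait and Zhai \cite{FTZ} and Byrne \cite{Byrne} allowed a surplus over $t_p(n)$ that is linear in $n$, with a coefficient below $1/p$. A single dominating vertex already gives a surplus of about $n/p$, so these results do not reach extremal graphs that have dominating vertices. Such graphs are the subject of this paper.

\subsection{Definitions and notations}

We write $\nabla$ for the join, $E_t$ for the edgeless graph of order $t$, and $e(S)$ for the number of edges inside a vertex set $S$. Let $p=p(\HH)=\min_{H\in\HH}\chi(H)-1\ge2$. The \emph{decomposition family} $\MM(\HH)$ of Simonovits \cite{Sim} consists of the minimal graphs $M$ such that $(M\cup E_t)\nabla T_{p-1}((p-1)t)$ is not $\HH$-free for some $t$. Let $\gamma$ be the least size of an independent vertex cover of a member of $\MM(\HH)$. Let $\mathcal B$ be the possibly empty family of graphs $M[S]$, where $M\in\MM(\HH)$ and $S$ is a vertex cover of $M$ with $|S|<\gamma$. In \cite{FGKLZ}, $\MM(\HH)$ is called \emph{matching-good} if the following two conditions hold.
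\begin{itemize}
\item[(M1)] $\MM(\HH)$ contains a matching.
\item[(M2)] For all large $n$, $\EX(n,\HH)$ contains a graph $H_1\nabla H_2$, where $H_1\in\EX(\gamma-1,\mathcal B)$ and $H_2$ differs from $T_p(n-\gamma+1)$ in $O(1)$ edges.
\end{itemize}

\begin{thm}[Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ}]\label{thm:FGKLZ}
A finite family that satisfies {\rm(M1)} and {\rm(M2)} is spectral-consistent.
\end{thm}

The proof uses (M1) to invoke a structure theorem of Zhang \cite{Zhang}. Nokhodkar recently obtained a structure theorem when $\MM(\HH)$ contains a linear forest \cite{Nok2}. He also removed (M1) in the case where $H_1$ is complete and $H_2$ is exactly a Tur\'an graph.

\begin{thm}[Nokhodkar \cite{Nok1}]\label{thm:Nok}
Let $\HH$ be finite with $p(\HH)=p\ge2$, and fix $s\ge0$. If $K_s\nabla T_p(n-s)\in\EX(n,\HH)$ for all large $n$, then $\SPEX(n,\HH)=\{K_s\nabla T_p(n-s)\}$ for all large $n$.
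\end{thm}

Neither theorem contains the other, and both need $n$ to be large in an unspecified way that depends on $\HH$.

\subsection{Main results}

The next definition is a quantitative form of (M2).

\begin{definition}\label{def:good}
Let $p\ge2$, $s,u,c\ge0$ and $m_0\ge s$ be integers. A family $\HH$ is \textbf{join-good} with parameters $(p,s,u,c,m_0)$ if the following hold.
\begin{itemize}
\item[\rm(J1)] For each $m\ge m_0$, $\EX(m,\HH)$ contains a graph $Q\nabla F$, where $Q$ has $s$ vertices and $u$ non-edges, and $e(F)=t_p(m-s)+c$.
\item[\rm(J2)] If $Q'$ has $s$ vertices and fewer than $u$ non-edges, then $Q'\nabla T_p(m_0-s)$ is not $\HH$-free.
\end{itemize}
\end{definition}

Condition (J2) is void when $u=0$, and nothing is assumed about the structure of $F$. For $s=0$, the definition just says that $\ex(m,\HH)=t_p(m)+c$ for $m\ge m_0$.

For $\sigma\in[0,1)$, let $\tau$ be the larger root of the first equation below and $a$ the smaller root of the second:
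\begin{equation}\label{eq:tau}
(\tau-\sigma)(1-\sigma)=p\tau(1-\tau),\qquad (\tau-a)(1-a)=\tau(1-\tau).
\end{equation}
Put
\[
\alpha=\frac{a\sqrt p-\sigma}{\sqrt p-1},\qquad \lambda=\frac{1-\sigma}{\tau-\sigma}.
\]
Up to lower-order terms, $K_{\sigma n}\nabla T_p(n-\sigma n)$ and $K_{an}\nabla E_{n-an}$ both have spectral radius $\tau n$, and their densest $m$-vertex subgraphs have equal size at $m=\alpha n$. For $\sigma=0$ we have
\[
\tau=\frac{p-1}p,\qquad \lambda=\frac p{p-1},\qquad \alpha=\frac{2p-1-\sqrt{4p-3}}{2(p-\sqrt p)}.
\]

\begin{thm}\label{thm:main}
For every $p\ge2$ and $\varepsilon>0$ there is $n_0=n_0(p,\varepsilon)$ with the following property. Let $\HH$ be join-good with parameters $(p,s,u,c,m_0)$, let $n>\max\{n_0,s\}$, and evaluate $\tau,\alpha,\lambda$ at $\sigma=s/n$. If
\begin{equation}\label{eq:range}
m_0\le(\alpha-\varepsilon)n\qquad\text{and}\qquad \lambda c^2+\tfrac12\lambda^3u^2\le(1-\varepsilon)\tau n,
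\end{equation}
then $\SPEX(n,\HH)\subseteq\EX(n,\HH)$. If also $c=u=0$, then $\SPEX(n,\HH)=\{K_s\nabla T_p(n-s)\}$.
\end{thm}

The number $n_0$ does not depend on $\HH$, so the forbidden graphs may grow with $n$. Both inequalities in \eqref{eq:range} are asymptotically best possible.

\begin{thm}\label{thm:sharp}
Fix $p\ge2$ and $\varepsilon>0$, and let $s/n\to\sigma\in[0,1)$. In each case below, for large $n$ there is a join-good family $\HH$ with the stated parameters such that $\SPEX(n,\HH)\cap\EX(n,\HH)=\varnothing$.
\begin{itemize}
\item[\rm(i)] $c=u=0$, and some $m_0\le(\alpha+\varepsilon)n$.
\item[\rm(ii)] Any $c,u=O(\sqrt n)$ with $2u\le s$ and $\lambda c^2+\frac12\lambda^3u^2\ge(1+\varepsilon)\tau n$, and some $m_0=s+O(\sqrt n)$, provided that $p$ divides $n-s$.
\end{itemize}
\end{thm}

\subsubsection{A uniform bound}

\begin{cor}\label{cor:uniform}
For every $p\ge2$ there is $n_0(p)$ such that every join-good family with parameters $(p,s,u,c,m_0)$ satisfies $\SPEX(n,\HH)\subseteq\EX(n,\HH)$ whenever
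\[
n\ge\max\{n_0(p),\ 1.54\,m_0,\ 5c^2+9u^2\}.
\]
\end{cor}

For $s=0$ this is a uniform version of the Wang--Kang--Xue theorem, and the exponent of $c$ is optimal.

\subsubsection{Removing the matching and finiteness hypotheses}

\begin{thm}\label{thm:nomatching}
Every family, finite or infinite, that satisfies {\rm(M2)} is join-good, and hence spectral-consistent.
\end{thm}

So Theorem \ref{thm:main} contains Theorem \ref{thm:FGKLZ}, and its case $c=u=0$ contains Theorem \ref{thm:Nok}.

Here is a finite family covered by neither. Let $I^{12}$ be the icosahedron, and let $C_6^4$ arise from $C_6$ by extending each edge to a $K_4$ with two new vertices. For large $n$, the graph $K_2\nabla T_3(n-2)$ is edge-extremal for $I^{12}$ \cite[Theorem 2.5]{Sim}, and the same graph with one extra edge is edge-extremal for $C_6^4$ \cite[Theorem 3]{Liu}. Let $\HH$ consist of the graphs on at most $30$ vertices that contain both. A graph is $\HH$-free exactly when it avoids one of the two, so $\HH$ is join-good with $(p,s,u,c)=(3,2,0,1)$. It fails (M1), because $\MM(I^{12})$ contains no matching \cite[Section 5]{Nok1}.

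\medskip
Our proof uses neither the Erd\H os--Stone theorem nor an existing stability theorem. We extend the edge bounds for large subgraphs to weighted subgraphs, and test them on a quadratic function of the Perron vector. This gives the structure of the graph, and a second-order expansion of the spectral radius finishes the argument. The weights $\lambda^2,\lambda,1$ in that expansion already appear in the last step of the proof in \cite{FGKLZ}, and our use of balanced subgraphs parallels the balanced completions of \cite{Nok1}.

Section \ref{sec:prelim} contains three lemmas, and Section \ref{sec:stab} proves the stability theorem. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the other results in Section \ref{sec:other}. The last section shows that the join in (J1) and condition (J2) are both needed.

\section{Preliminaries}\label{sec:prelim}

Put $q=1-1/p$ and
\[
\xi_0=\frac1\lambda=\frac{\tau-\sigma}{1-\sigma},\qquad \zeta=\frac{\tau-a}{1-a},
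\]
and define $t^*\in(0,1)$ by $t^*/(1-t^*)=\sqrt{\xi_0\zeta}$.

\begin{lem}\label{lem:par}
We have $q\le\tau<1$, $q\le\xi_0<1$, $0<\zeta<\xi_0$ and $t^*<\min\{\zeta,1/2\}$. Moreover,
\[
\frac{(1-\zeta)^2}{\zeta}=\frac{1-\tau}{\tau},\qquad \alpha=\tau+t^*(1-\tau),
\]
and $\alpha$ is smallest at $\sigma=0$.
\end{lem}

\begin{proof}
The equations \eqref{eq:tau} give $\sigma<\tau<1$ and $0<a<\tau$. They also give $p\tau(1-\tau)\le\tau$, so $\tau\ge q$. The function $\psi(z)=(1-z)^2/z$ decreases on $(0,1)$, and \eqref{eq:tau} says that
\[
\psi(\xi_0)=\frac{1-\tau}{p\tau},\qquad \psi(\zeta)=\frac{1-\tau}\tau.
\]
Hence $\zeta<\xi_0$, and $\tau,\xi_0,\zeta,t^*$ are all smallest at $\sigma=0$, where $\xi_0=q$. Clearly $t^*<1/2$. Since $\xi_0<1\le1/\psi(\zeta)$, we have $\sqrt{\xi_0\zeta}<\zeta/(1-\zeta)$, that is, $t^*<\zeta$.

For $m=\tau+t(1-\tau)$, \eqref{eq:tau} gives
\[
\frac{(m-\sigma)^2}p=\tau(1-\tau)\frac{((1-t)\xi_0+t)^2}{\xi_0},\qquad
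(m-a)^2=\tau(1-\tau)\frac{((1-t)\zeta+t)^2}{\zeta}.
\]
These agree at $t=t^*$. There $m-a=(m-\sigma)/\sqrt p$, which means $m=\alpha$.
\end{proof}

Given $p$ and $s$, let
\[
f(m)=e\big(K_s\nabla T_p(m-s)\big),\qquad g(m)=s+\frac{(m-s)^2}p,
\]
so that $m^2-2f(m)\ge g(m)$ for integers $m\ge s$. For a graph $G$ on a set $V$, let $B=J-A(G)$, where $J$ is the all-ones matrix. Then $\one_S^\T B\one_S=|S|^2-2e(S)$. For a vector $y$ we write $y(S)=\sum_{v\in S}y_v$ and $|y|=y(V)$, and $\|y\|$ is the Euclidean norm.

The next lemma passes from sets to weights with a loss independent of $n$. Its proof combines the weight shifting of Motzkin and Straus \cite{MS} with pipage rounding \cite{AS}.

\begin{lem}\label{lem:round}
Let $G$ have order $n\ge p$, let $m_0\ge s$ be an integer, and suppose that $e(S)\le f(|S|)+L$ whenever $|S|\ge m_0$. Then every $y\in[0,1]^V$ with $|y|\ge m_0+\sqrt{pn}$ satisfies
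\[
y^\T By\ge g(|y|)-2L-p/4 .
\]
\end{lem}

\begin{proof}
Let $j$ be an integer nearest to $(|y|-s)/p$. Put $\ell(z)=2j|z|-z^\T Bz$ and $M=(2j-1)s+pj^2+2L$. For every real $m$,
\begin{equation}\label{eq:legendre}
2jm-g(m)+2L=M-(m-s-pj)^2/p.
\end{equation}
Thus $\ell(\one_S)\le M-(|S|-s-pj)^2/p$ when $|S|\ge m_0$. It suffices to prove $\ell(y)\le M$, since \eqref{eq:legendre} with $m=|y|$ then gives the lemma. Among the maximizers of $\ell$ on $\{z\in[0,1]^V:|z|\ge m_0\}$, choose $z$ with the fewest fractional coordinates.

Suppose that $|z|=m_0$. The form $z^\T(B-I)z$ is concave in each direction $\one_{\{v\}}-\one_{\{w\}}$. Without increasing it, we can therefore shift weight between fractional coordinates until we reach $\one_S$ with $|S|=m_0$. Then
\[
\one_S^\T B\one_S\le z^\T Bz+\sum_vz_v(1-z_v)\le z^\T Bz+n/4.
\]
As $s+pj-m_0\ge\sqrt{pn}/2$, we get $\ell(z)\le\ell(\one_S)+n/4\le M$.

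Suppose that $|z|>m_0$. If $v,w$ are distinct and non-adjacent, then $\ell$ is affine in the direction $\one_{\{v\}}-\one_{\{w\}}$. By the choice of $z$, the vertices with fractional coordinates are therefore pairwise adjacent. If $z_v$ is fractional, then $\partial\ell/\partial z_v=0$ gives $(Bz)_v=j$. But $(Bz)_v$ is $z_v$ plus an integer, a contradiction. So $z$ is integral and $\ell(z)\le M$.
\end{proof}

\noindent\textbf{Asymptotic setting.} From now on $p$ is fixed and $n\to\infty$ along a sequence, with
\[
s/n\to\sigma<1,\qquad 1\le k=O(\sqrt n).
\]
The constants of Lemma \ref{lem:par} are evaluated at the limit $\sigma$. Implied constants may depend on the sequence, but not on $n$ or on a vertex. Put $b=(n-s)/p$, and let $\rho_0$ be the positive root of
\begin{equation}\label{eq:rho0}
\Psi(\rho):=\frac s{\rho+1}+\frac{n-s}{\rho+b}=1.
\end{equation}
Then $\rho_0\ge n-b$, and so $\rho_0=(\tau+o(1))n$. Also
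\[
\lambda_n:=\frac{\rho_0+b}{\rho_0+1}=\frac{n-s}{\rho_0+1-s}\longrightarrow\lambda>1 .
\]

A \emph{frame} is a complete multipartite graph $K$ of order $n$ with $s$ singleton classes, whose union is $W$, and $p$ further classes $V_1,\dots,V_p$, whose union is $U$. Put $n_i=|V_i|$ and $d=f(n)-e(K)\ge0$. Then $\frac12\sum_i(n_i-b)^2=d+d_0$, where $d_0=O(1)$ is the value of the left side for balanced classes. Let $\omega$ be the vector equal to $\lambda_n$ on $W$ and to $1$ on $U$.

For a graph $G$ on the same vertices, let $D=A(G)-A(K)$, and call a pair $vw$ \emph{wrong} if $D_{vw}\ne0$. Let $e_1$ count the wrong pairs inside $W$, and $e_2$ those between $W$ and $U$. For $R\subseteq U$ put $e_3(R)=\frac12\sum_{v,w\in R}D_{vw}$, and let $e_3=e_3(U)$. Thus
\begin{equation}\label{eq:edges}
e(G)=f(n)-d-e_1-e_2+e_3 .
\end{equation}

We prove the following expansion by the double eigenvector method (see \cite{Row}). Second-order estimates of this kind are also used in \cite{CL,Nok1}.

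\begin{lem}\label{lem:exp}
Suppose that $n_i=b+o(n)$ for all $i$ and that there are $O(k)$ wrong pairs.
\begin{itemize}
\item[\rm(i)] If $\rho(G)\ge\rho_0-O(k/n)$, then $n_i=b+O(\sqrt k)$ for all $i$.
\item[\rm(ii)] If $n_i=b+O(\sqrt k)$ for all $i$, then
\[
\tfrac12\|\omega\|^2\big(\rho(G)-\rho_0\big)=e_3-\lambda_ne_2-\lambda_n^2e_1-\frac{d+d_0}{\lambda_n}+\frac{\|D\omega\|^2}{2\rho_0}+o(1).
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $\rho=\rho(G)$ and $\rho'=\rho(K)$. Both are $\Theta(n)$, so the entries of the unit Perron vectors are $O(n^{-1/2})$. The Rayleigh principle gives $\rho-\rho'=O(k/n)$. The eigenvalue equations of $K$ give $s/(\rho'+1)+\sum_in_i/(\rho'+n_i)=1$, and hence
\begin{equation}\label{eq:imb}
\Psi(\rho')-\Psi(\rho_0)=\frac{\rho'}{(\rho'+b)^2}\sum_i\frac{(n_i-b)^2}{\rho'+n_i}.
\end{equation}
Since $\Psi'=-\Theta(1/n)$ in this range, $\rho_0-\rho'=\Theta\big(\sum_i(n_i-b)^2/n\big)$. This proves (i).

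For (ii), we now have $\rho,\rho'=\rho_0+O(k/n)$. As $\Psi'(\rho_0)=-\|\omega\|^2/(\rho_0+b)^2$, \eqref{eq:imb} yields
\begin{equation}\label{eq:imb2}
\tfrac12\|\omega\|^2(\rho'-\rho_0)=-(d+d_0)/\lambda_n+o(1).
\end{equation}
Let $x$ and $x'$ be nonnegative Perron vectors of $G$ and $K$ with $|x|=|x'|=\rho_0+b$. Their entries are $O(1)$. If $v$ lies in the class $C$ of $K$, then $\rho x_v=|x|-x(C)+(Dx)_v$. Summing over $C$ gives $(\rho+|C|)(|x|-x(C))=\rho|x|+O(k)$. Therefore
\[
x_v=\omega_v+(Dx)_v/\rho+O(\sqrt k/n).
\]
In particular $x_v=\omega_v+O(k/n)$, so $(Dx)_v=(D\omega)_v+O(1)$. It follows that
\[
x_v=\omega_v+(D\omega)_v/\rho_0+O(\sqrt k/n),\qquad x'_v=\omega_v+O(\sqrt k/n).
\]
Hence $x^\T x'=\|\omega\|^2+O(\sqrt k)$, and the identity $(\rho-\rho')x^\T x'=x^\T Dx'$ becomes
\[
\|\omega\|^2(\rho-\rho')=\omega^\T D\omega+\|D\omega\|^2/\rho_0+O(k^{3/2}/n).
\]
The error is $o(1)$, and $\frac12\omega^\T D\omega=e_3-\lambda_ne_2-\lambda_n^2e_1$. Adding \eqref{eq:imb2} proves (ii).
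\end{proof}

\section{A stability theorem}\label{sec:stab}

The result of this section involves no forbidden graphs and no extremality.

\begin{thm}\label{thm:stab}
In the asymptotic setting, let $m_0\ge s$ and $\limsup m_0/n<\alpha$. Let $G$ be a graph of order $n$ such that $\rho(G)\ge\rho_0-O(k/n)$, and $e(S)\le f(|S|)+O(k)$ whenever $|S|\ge m_0$. Then $G$ has a frame with $O(k)$ wrong pairs and with $n_i=b+O(\sqrt k)$ for all $i$.
\end{thm}

Write $\rho=\rho(G)$. We assume that $\rho\le\rho_0+2$, and Claim \ref{cl:tight} will show that then $\rho\le\rho_0+o(1)$. This justifies the assumption. Indeed, deleting an edge lowers $\rho$ by at most $1$, so a graph with $\rho>\rho_0+2$ would have a spanning subgraph that satisfies the hypotheses and has spectral radius in $(\rho_0+1,\rho_0+2]$.

By Lemma \ref{lem:round},
\begin{equation}\label{eq:frac}
y^\T By\ge g(|y|)-O(k)\qquad\text{for all }y\in[0,1]^V\text{ with }|y|\ge m_0+\sqrt{pn}.
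\end{equation}
Put $\mu=\rho+1$ and $r=n-\mu=(1-\tau+o(1))n$. Let $x$ be a nonnegative Perron vector with $|x|=\mu$, and let $\bar x=\one-x$. Since $\mu x_v\le|x|$, we have
\[
x,\bar x\in[0,1]^V,\qquad |\bar x|=r,\qquad Bx=\one+\rho\bar x .
\]
Define
\[
\xi=\frac{x^\T\bar x}r,\qquad \eta=1-\xi=\frac{\bar x^\T\bar x}r>0,\qquad \xi_1=\frac{\mu-s}{n-s}=\xi_0+o(1).
\]
The number $\xi$ would equal $\xi_1$ if $x$ were $1$ on $s$ vertices and constant on the rest. We shall show that this is nearly so.

For $t\in(0,1)$ and $z\in(0,1]$, put $m_t=\mu+tr$ and
\[
\varphi_t(z)=\rho(1-t)^2z+\frac{\mu t^2}z+2\rho t(1-t)-(1-t)^2,\qquad \Gamma_t(z)=n+r\varphi_t(z).
\]
Direct expansion gives
\begin{align}
1+(1-z)\varphi_t(z)&=\frac{(\mu-\rho z)((1-t)z+t)^2}z,\label{eq:id}\\
\Gamma_t(\xi_1)-\Gamma_t(z)&=r(\xi_1-z)\Big(\rho(1-t)^2-\frac{\mu t^2}{z\xi_1}\Big).\label{eq:diff}
\end{align}

\begin{claim}\label{cl:test}
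Let $0<t\le\xi$ and $y_v=x_v(1+t\bar x_v/\xi)$. Then $x_v\le y_v\le1-\bar x_v^2$, $|y|=m_t$, and
\[
y^\T By\le\Gamma_t(\xi)-\rho t\sum_v\bar x_v(\bar x_v-\eta)^2 .
\]
\end{claim}

\begin{proof}
Put $\kappa=t/\xi\in[t,1]$ and $\phi_v=1+\kappa\bar x_v$. The first two assertions are immediate. Using $2\phi_v\phi_w\le\phi_v^2+\phi_w^2$, we obtain
\[
y^\T By\le\sum_v\phi_v^2x_v(Bx)_v=n+\sum_v\bar x_vh(\bar x_v),
\]
where the polynomial $h$ is defined by $1+zh(z)=(1+\rho z)P(z)$ and
\[
P(z)=(1-z)(1+\kappa z)^2=1+(2\kappa-1)z-\kappa(2-\kappa)z^2-\kappa^2z^3 .
\]
On $[0,1]$ we have $h''=\rho P''-2\kappa^2\le-2\rho t$. Thus
\[
h(z)\le h(\eta)+h'(\eta)(z-\eta)-\rho t(z-\eta)^2.
\]
Finally, $\sum_v\bar x_v(\bar x_v-\eta)=0$, and $h(\eta)=\varphi_t(\xi)$ by \eqref{eq:id}.
\end{proof}

\begin{claim}\label{cl:model}
We have $\Gamma_t(\xi_1)=g(m_t)-\Lambda(\rho-\rho_0)$ for some positive $\Lambda=\Theta(n)$. In particular, $\Gamma_t(\xi_1)\le g(m_t)+O(k)$.
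\end{claim}

\begin{proof}
Note that $r=(n-s)(1-\xi_1)$ and $m_t-s=(n-s)((1-t)\xi_1+t)$. By \eqref{eq:id},
\[
\Gamma_t(\xi_1)=s+b_1\frac{(m_t-s)^2}{n-s},\qquad\text{where}\quad b_1=\frac\mu{\xi_1}-\rho=\frac{(n-s)(\rho+1)}{\rho+1-s}-\rho .
\]
As a function of $\rho$, the number $b_1$ has derivative $-\Theta(1)$, and it equals $b$ at $\rho_0$ by \eqref{eq:rho0}. Replacing $b_1$ by $b$ in the display gives $g(m_t)$, and $(m_t-s)^2/(n-s)=\Theta(n)$.
\end{proof}

By Lemma \ref{lem:par}, we can fix constants $t_1,t_2$ with
\[
0<t_1<t^*<\frac{\sqrt{\xi_0}}{1+\sqrt{\xi_0}}<t_2<\frac12,\qquad \tau+t_1(1-\tau)>\limsup\frac{m_0}n .
\]
For $t\in\{t_1,t_2\}$ we then have $m_t\ge m_0+\Omega(n)$, and \eqref{eq:diff} gives
\begin{equation}\label{eq:gap}
\Gamma_t(\xi_1)-\Gamma_t(z)\ge\Omega(n^2)\,|\xi_1-z|
\qquad\text{if }t=t_1,\ \zeta\le z\le\xi_1,\quad\text{or if }t=t_2,\ \xi_1\le z\le1 .
\end{equation}

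\begin{claim}\label{cl:xi}
$\xi\ge\zeta$ for large $n$.
\end{claim}

\begin{proof}
Suppose that $\xi<\zeta$. Take $t=t_1$ and $y=x+t\bar x\in[0,1]^V$, so that $|y|=m_t$. Since $\bar x^\T B\bar x\le r^2$ and $t<1/2$,
\[
y^\T By\le\rho r\big(\xi+2t(1-\xi)\big)+t^2r^2+O(n)\le\rho r\big(\zeta+2t(1-\zeta)+t^2r/\rho\big)+O(n).
\]
By Lemma \ref{lem:par}, $r/\rho=(1-\zeta)^2/\zeta+o(1)$, so the right side is $\Gamma_t(\zeta)+o(n^2)$. By \eqref{eq:gap} and Claim \ref{cl:model}, this is at most $g(m_t)-\Omega(n^2)$, contrary to \eqref{eq:frac}.
\end{proof}

Let $t=t_1$ if $\xi\le\xi_1$, and $t=t_2$ otherwise. In both cases $t\le\xi$, because $t^*<\zeta$ and $1/2\le\xi_0$. From now on, $y$ is the vector of Claim \ref{cl:test} for this $t$.

\begin{claim}\label{cl:tight}
We have $y^\T By\le g(|y|)+O(k)$ and
\[
\rho-\rho_0=O(k/n),\qquad \xi-\xi_1=O(k/n^2),\qquad \sum_v\bar x_v(\bar x_v-\eta)^2=O(k/n).
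\]
\end{claim}

\begin{proof}
Claims \ref{cl:test}--\ref{cl:xi}, together with \eqref{eq:frac} and \eqref{eq:gap}, give
\[
\Lambda(\rho-\rho_0)+\Omega(n^2)|\xi-\xi_1|+\rho t\sum_v\bar x_v(\bar x_v-\eta)^2\le g(|y|)-y^\T By\le O(k).
\]
The first term on the left is at least $-O(k)$, and the other two are nonnegative.
\end{proof}

Thus $\eta\to1-\xi_0\in(0,1/2]$. Let $W=\{v:\bar x_v<\eta/2\}$ and $U=V\setminus W$.

\begin{claim}\label{cl:W}
We have $|W|=s$, and $O(k)$ non-edges meet $W$. Every $v\in U$ has $\bar x_v=\eta+o(1)$ and has $b+o(n)$ non-neighbors in $U$.
\end{claim}

\begin{proof}
By Claim \ref{cl:tight}, both $\bar x(W)$ and $\sum_{v\in U}(\bar x_v-\eta)^2$ are $O(k/n)$. So $\bar x_v=o(1)$ on $W$ and $\bar x_v=\eta+o(1)$ on $U$. Moreover,
\[
|W|\eta^2+O(k/n)=\sum_{v\in V}(\bar x_v-\eta)^2=\eta^2(n-r/\eta)=s\eta^2+O(k/n),
\]
where we used $r/(1-\xi_1)=n-s$. Hence $|W|=s$.

The entries of $x$ on the non-neighbors of $v$ add up to $(Bx)_v-x_v=\mu\bar x_v$, and all entries exceed $1/3$. So at most $3\mu\bar x(W)=O(k)$ non-edges meet $W$. A vertex of $U$ therefore has $\mu\eta/\xi+o(n)=b_1+o(n)=b+o(n)$ non-neighbors in $U$.
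\end{proof}

\begin{claim}\label{cl:psd}
There is a constant $C\ge1$ such that $z^\T Bz\ge-Ck$ for every $z\in[-1,1]^V$ supported on $U$.
\end{claim}

\begin{proof}
On $U$, the entries of $y$ are bounded away from $0$ and $1$, by Claims \ref{cl:test} and \ref{cl:W}. So for a small constant $\delta>0$, \eqref{eq:frac} applies to both $y+\delta z$ and $y-\delta z$. Averaging the two inequalities and using the convexity of $g$, we get
\[
y^\T By+\delta^2z^\T Bz\ge g(|y|)-O(k).
\]
Now apply Claim \ref{cl:tight}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Take a maximal collection of disjoint triples in $U$, each spanning exactly one edge, and let $X$ be their union. The vector that is $1$ on the ends of such an edge and $-1$ on the third vertex has $z^\T Bz=-1$. Add these vectors with independent random signs and take expectations. Claim \ref{cl:psd} then gives $|X|\le3Ck$.

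By maximality, $G[U\setminus X]$ is complete multipartite. Its classes have size $b+o(n)$ by Claim \ref{cl:W}, so there are exactly $p$ of them, say $U_1,\dots,U_p$.

Suppose that $v\in X$ has $j$ neighbors and $j$ non-neighbors in $U_i$. Let $z$ be $1$ on $v$ and on these neighbors, and $-1$ on these non-neighbors. Then $z^\T Bz=1-2j$, so $j\le Ck$. Hence in each $U_i$, the vertex $v$ has at most $Ck$ neighbors or at most $Ck$ non-neighbors. By Claim \ref{cl:W}, the first alternative holds for exactly one $i$, and we add $v$ to that class.

This defines a frame with classes $V_i\supseteq U_i$ of size $b+o(n)$. Every wrong pair inside $U$ meets $X$, and each vertex of $X$ lies in $O(k)$ wrong pairs.

Let $U\setminus X\subseteq U'\subseteq U$. We claim that if $U'$ contains at most $b/10$ wrong pairs, then it contains at most $p^2Ck$. Let $Z$ be the set of ends of these pairs, so $|Z|\le b/5$, and fix $i\ne j$. Set $z=1$ on $Z\cap V_i$ and $z=-1$ on $Z\cap V_j$. Extend $z$ by entries $0,\pm1$ on $(U_i\cup U_j)\setminus Z$, and by $0$ elsewhere, so that $z(V_i)=z(V_j)=0$. Then $z^\T Bz=-z^\T Dz$, and $z^\T Dz$ is twice the number of wrong pairs inside $U'\cap(V_i\cup V_j)$. Applying Claim \ref{cl:psd} to all pairs $i,j$ proves the claim.

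Now start from $U'=U\setminus X$ and add the vertices of $X$ one at a time. Each step creates $O(k)$ wrong pairs, and $k=o(b)$, so the claim applies after every step. Hence $U$ contains $O(k)$ wrong pairs. Claim \ref{cl:W} bounds the remaining wrong pairs, and Lemma \ref{lem:exp}(i) bounds the class sizes.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose that the theorem fails for some $p$ and $\varepsilon$, and take a sequence of counterexamples with $n\to\infty$. Since $s\le m_0\le(1-\varepsilon)n$, we may assume that $s/n\to\sigma<1$. By \eqref{eq:range} and continuity, $\limsup m_0/n<\alpha$ and $k:=c+u+1=O(\sqrt n)$. By (J1),
\begin{equation}\label{eq:ex}
\ex(m,\HH)=f(m)-u+c\qquad(m\ge m_0).
\end{equation}
Let $G\in\SPEX(n,\HH)$, and let $G^\star=Q\nabla F\in\EX(n,\HH)$ be given by (J1).

\begin{claim}\label{cl:star}
Theorem \ref{thm:stab} applies to $G$ and $G^\star$, and
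\[
\tfrac12\|\omega\|^2\big(\rho(G^\star)-\rho_0\big)\ge c-\lambda_n^2u-d_0/\lambda_n-o(1).
\]
\end{claim}

\begin{proof}
Equation \eqref{eq:rho0} says that $\lambda_ns+n-s=\rho_0+b=\lambda_n(\rho_0+1)$. It follows that
\[
\lambda_n^2s(s-1)+2\lambda_ns(n-s)+(n-s)(n-s-b)=\rho_0\|\omega\|^2 .
\]
Since $2e(F)=(n-s)(n-s-b)+O(k)$, the test vector equal to $\lambda_n$ on $Q$ and $1$ on $F$ gives
\[
\rho(G)\ge\rho(G^\star)\ge\rho_0-O(k/n).
\]
With \eqref{eq:ex}, this verifies the hypotheses of Theorem \ref{thm:stab} for both graphs.

Consider the resulting frame of $G^\star$. Each vertex of $U$ has $\Omega(n)$ non-neighbors and each vertex of $Q$ has at most $u$, so $W=V(Q)$. Thus $e_1=u$ and $e_2=0$, and $e_3=c+d$ by \eqref{eq:edges}. The inequality follows from Lemma \ref{lem:exp}(ii), as $d\ge d/\lambda_n$.
\end{proof}

From now on $W,U,D,d,e_1,e_2,e_3$ refer to the frame of $G$ given by Theorem \ref{thm:stab}. Put
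\[
\Delta=c-u+e_1+e_2-e_3,
\]
so that $e(G)=\ex(n,\HH)-\Delta-d$ by \eqref{eq:edges}.

\begin{claim}\label{cl:her}
We have $e_1\ge u$, and $e_3(R)\le e_3+\Delta$ for every $R\subseteq U$. In particular, $\Delta\ge0$.
\end{claim}

\begin{proof}
Call a vertex of $U$ \emph{clean} if it lies in no wrong pair. Each $V_i$ has $b-O(k)$ clean vertices, and $s+pb\ge m_0+\varepsilon n$. So $G$ contains $G[W]\nabla T_p(m_0-s)$, and (J2) gives $e_1\ge u$.

Clean vertices do not affect $e_3(R)$, so we may assume that $R$ has none. Then $|R|=O(k)$. Add clean vertices to $W\cup R$ to obtain a set $S$ with $|S|\ge m_0$ that meets all the $V_i$ equally. Then
\[
f(|S|)-e_1-e_2+e_3(R)\le e(S)\le f(|S|)-u+c,
\]
which is the second assertion. Taking $R=U$ gives $\Delta\ge0$.
\end{proof}

Since $\rho(G)\ge\rho(G^\star)$, Lemma \ref{lem:exp}(ii) and Claim \ref{cl:star} give
\begin{equation}\label{eq:key}
\Delta+\frac d{\lambda_n}+(\lambda_n^2-1)(e_1-u)+(\lambda_n-1)e_2\le\frac{\|D\omega\|^2}{2\rho_0}+o(1).
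\end{equation}
All terms on the left are nonnegative, and the right side is $O(k^2/n)+o(1)=O(1)$. Hence $\Delta$, $e_1-u$ and $e_2$ are $O(1)$, and $e_3=c+O(1)$.

\begin{claim}\label{cl:norm}
$\|D\omega\|^2\le2c^2+\lambda_n^2u^2+o(n)$.
\end{claim}

\begin{proof}
For $v\in U$ let $\delta_v=\sum_{w\in U}D_{vw}$, and for $v\in W$ let $\delta_v$ be the number of non-neighbors of $v$ in $W$. Since $e_2=O(1)$,
\[
\|D\omega\|^2=\sum_{v\in U}\delta_v^2+\lambda_n^2\sum_{v\in W}\delta_v^2+O(k).
\]
Each non-edge $vw$ inside $W$ has $\delta_v+\delta_w\le e_1+1$. So the second sum is at most $e_1(e_1+1)=u^2+O(k)$.

For $v\in V_i$, Claim \ref{cl:her} gives $\delta_v\le e(V_i)=e_3(V_i)\le c+O(1)$. If $I\subseteq U$ contains no wrong pair, then the same claim with $R=U\setminus I$ gives $\sum_{v\in I}\delta_v\ge-\Delta$. So $\delta_v\ge-\Delta$ for all $v\in U$, and on $Y=\{v\in U:\delta_v<0\}$ the graph of wrong pairs has independence number at most $\Delta=O(1)$. This graph has $O(k)$ edges, so $|Y|=O(\sqrt k)$ by Tur\'an's theorem.

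Therefore the positive $\delta_v$ with $v\in U$ add up to $2e_3+O(\sqrt k)$. It follows that
\[
\sum_{v\in U}\delta_v^2\le2c^2+O(k^{3/2})=2c^2+o(n).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By \eqref{eq:key}, Claim \ref{cl:norm} and \eqref{eq:range},
\[
\lambda_n\Delta+d\le\frac{\lambda_nc^2+\frac12\lambda_n^3u^2}{\rho_0}+o(1)\le1-\varepsilon+o(1).
\]
As $\Delta$ and $d$ are nonnegative integers, both vanish for large $n$. So $G\in\EX(n,\HH)$.

If $c=u=0$, then the right side of \eqref{eq:key} is $o(1)$, so also $e_1=e_2=e_3=0$. Claim \ref{cl:her} gives $e(V_i)=0$ for all $i$, and then $e_3=0$ shows that no pair is wrong. Since $d=0$, we have $G\cong K_s\nabla T_p(n-s)$. Thus the late terms of our sequence are not counterexamples, a contradiction.
\end{proof}

\section{Proofs of Corollary \ref{cor:uniform} and Theorems \ref{thm:sharp} and \ref{thm:nomatching}}\label{sec:other}

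\begin{proof}[\textbf{Proof of Corollary \ref{cor:uniform}}]
By Lemma \ref{lem:par}, $\tau\ge1/2$ and $\lambda\le2$. Also $\alpha\ge(3-\sqrt5)/(4-2\sqrt2)>0.652$ for $p=2$, and $\alpha>2/3$ for $p\ge3$. Finally,
\[
\lambda c^2+\tfrac12\lambda^3u^2\le2c^2+4u^2\le\tfrac49n\le\tfrac89\tau n.
\]
So \eqref{eq:range} holds with $\varepsilon=1/500$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
In both parts we specify some host graphs, and let $\HH$ consist of all graphs that are subgraphs of no host. The $\HH$-free graphs are then exactly the subgraphs of the hosts.

(i) We may assume that $\alpha+\varepsilon<1$. Let $m_0=\lfloor(\alpha+\varepsilon)n\rfloor$ and $a'=\lceil(a+\delta)n\rceil$, where $0<\delta<(1-p^{-1/2})\varepsilon$. The hosts are $G'=K_{a'}\nabla E_{n-a'}$ and all the graphs $K_s\nabla T_p(m-s)$.

For $m_0\le m\le n$, the definition of $\alpha$ gives $m-a'\ge(m-s)/\sqrt p+\Omega(n)$. So an $m$-vertex subgraph of $G'$ has at most
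\[
\tfrac12\big(m^2-(m-a')^2\big)<f(m)
\]
edges. Hence $\EX(m,\HH)=\{K_s\nabla T_p(m-s)\}$ for all $m\ge m_0$. At $m=n$, this graph has spectral radius $(\tau+o(1))n$.

On the other hand, $\rho(G')/n$ tends to the value of $\frac12(z+\sqrt{4z-3z^2})$ at $z=a+\delta$. This function is strictly increasing on $(0,1)$, and it equals $\tau$ at $z=a$ by \eqref{eq:tau}. So $G'$ has the larger spectral radius.

(ii) Put $N=2c+u+2$ and $m_0=s+pN$. Let $Q$ and $Q'$ be $K_s$ minus a matching of $u$ edges and $K_s$ minus a star of $u$ edges, respectively. For $m\ge m_0$, let $G_m$ be $Q\nabla T_p(m-s)$ with $c$ independent edges added inside one class of the Tur\'an graph.

To define $G'$, join $Q'$ to the complete $p$-partite graph whose classes $V_1,\dots,V_p$ have sizes $b+1,b-1,b,\dots,b$. Choose distinct vertices $v_0,\dots,v_c\in V_1$ and $w_0,\dots,w_c\in V_2$. For $1\le j\le c$, add the edges $v_0v_j$ and $w_0w_j$, and delete the edge $v_jw_j$. The hosts are $G'$ and all the $G_m$. We call the copy of $Q$ or $Q'$ in a host its \emph{core}.

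Each index $j$ contributes at most $1$ to $e_3(R)$, so $e_3(R)\le c$ for every set $R$ in every host. Let $m\ge m_0$. An $m$-vertex subgraph of a host that contains the core has at most $f(m)-u+c$ edges. One that misses a vertex of the core has at most
\[
e\big(K_{s-1}\nabla T_p(m-s+1)\big)+c=f(m)-\lfloor(m-s)/p\rfloor+c<f(m)-u
\]
edges. This proves (J1). As $e(G')=f(n)-u+c-1$, it also shows that $\EX(n,\HH)=\{G_n\}$.

For (J2), suppose that a host contains $Q''\nabla T_p(pN)$, where $Q''$ has $s$ vertices and fewer than $u$ non-edges. This copy has more than $f(m_0)-u$ edges, so it contains the core. Since $Q''$ has more edges than the core, some vertex of $Q''$ lies in a class $V_i$. That vertex has at most $c$ neighbors in $V_i$ and fewer than $u$ non-neighbors in the copy. So the copy meets $V_i$ in at most $c+u$ vertices, and it has at most
\[
f(m_0)-u+c-\tfrac12(N-c-u)^2<f(m_0)-u
\]
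edges, a contradiction.

Finally, apply Lemma \ref{lem:exp}(ii) with $k=c+u+1$. Both $G_n$ and $G'$ have $(e_1,e_2,e_3)=(u,0,c)$. For $G_n$ we have $d=0$ and $\|D\omega\|^2=O(k)$. For $G'$ we have $d=1$ and $\|D\omega\|^2\ge2c^2+\lambda_n^2u^2$. Hence
\[
\tfrac12\|\omega\|^2\big(\rho(G')-\rho(G_n)\big)\ge\frac{2c^2+\lambda_n^2u^2}{2\rho_0}-\frac1{\lambda_n}-o(1)\ge\frac\varepsilon\lambda-o(1)>0 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nomatching}}]
Put $s=\gamma-1$ and $u=\binom s2-\ex(s,\mathcal B)$, and write $\ex(m,\HH)=f(m)-u+c_m$. By (M2), the integers $c_m$ are bounded.

For large $m$, take the graph given by (M2) and delete a vertex of a largest class that lies in no altered pair. This shows that $c_{m-1}\ge c_m$, so $c_m$ is eventually a constant $c$. For each $m$, a graph given by (M2) of much larger order contains $H_1\nabla T_p(m-s)$, so $c\ge0$. This gives (J1).

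Let $Q'$ have $s$ vertices and fewer than $u$ non-edges. Then $Q'$ contains some $M[S]\in\mathcal B$. As $S$ is a vertex cover, $M\subseteq Q'\nabla E_t$ for large $t$. So $Q'\nabla T_p(m-s)$ is not $\HH$-free for large $m$. There are finitely many $Q'$, so (J2) holds for a suitable $m_0$. Corollary \ref{cor:uniform} now applies to all large $n$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:stab} also describes the spectral extremal graphs when (J1) or (J2) fails. Fix $s$, and consider the join of $K_s$ with the complete $p$-partite graph whose classes are infinite. A \emph{pattern} $\pi$ is a finite set of pairs of its vertices. It is \emph{admissible} if switching these pairs gives an $\HH$-free graph. With $e_1,e_2,e_3$ as in Section \ref{sec:prelim}, put
\[
\Phi_\pi(z)=e_3-ze_2-z^2e_1.
\]
Applying $\pi$ to $K_s\nabla T_p(n-s)$ gives a graph with $f(n)+\Phi_\pi(1)$ edges.

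\begin{pro}\label{pro:weight}
Suppose that $E_s\nabla T_p(m-s)$ is $\HH$-free for all $m$, and that $\ex(m,\HH)\le f(m)+O(1)$. Then, for large $n$, every $G\in\SPEX(n,\HH)$ arises from $K_s\nabla T_p(n-s)$ by an admissible pattern that maximizes $\Phi_\pi\big(\frac p{p-1}\big)$.
\end{pro}

\begin{proof}
Take a sequence of counterexamples $G$. By Lemma \ref{lem:exp}(ii), $\rho(G)\ge\rho(E_s\nabla T_p(n-s))\ge\rho_0-O(1/n)$. So Theorem \ref{thm:stab} applies with $k=1$ and $\sigma=0$. Along a subsequence, the wrong pairs form a fixed pattern $\pi$. It is admissible because the classes grow without bound.

For each admissible $\pi'$, compare $G$ with the graph obtained by applying $\pi'$ to a balanced frame. Lemma \ref{lem:exp}(ii) gives
\[
\Phi_\pi(\lambda_n)-d/\lambda_n\ge\Phi_{\pi'}(\lambda_n)-o(1).
\]
Taking $\pi'=\pi$ shows that $d=0$. Letting $n\to\infty$ shows that $\pi$ is a maximizer, a contradiction.
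\end{proof}

So the two problems optimize the same polynomials over the patterns, one at $z=1$ and the other at $z=p/(p-1)$. This suggests the following examples. In each, the hosts are the infinite graphs given by two patterns $\pi_1,\pi_2$, and $\HH$ consists of the finite graphs contained in neither.
\begin{itemize}
\item \emph{The join is needed.} Let $s=1$ and $N=\binom{p+2}2-(p+2)$. The pattern $\pi_1$ adds a $K_{p+2}$ inside a class and deletes its $p+2$ edges to $W$. The pattern $\pi_2$ adds $N-1$ independent edges inside a class.
\item \emph{Condition {\rm(J2)} is needed.} Let $s=p+1$. The pattern $\pi_1$ deletes all edges inside $W$ and adds $\binom s2+1$ independent edges inside a class. The pattern $\pi_2$ is empty.
\end{itemize}
In both cases $\Phi_{\pi_1}(1)=\Phi_{\pi_2}(1)+1$, and every large edge-extremal graph is a balanced frame with the whole of $\pi_1$ applied. However, $\Phi_{\pi_1}\big(\frac p{p-1}\big)<\Phi_{\pi_2}\big(\frac p{p-1}\big)$. By Lemma \ref{lem:exp}(ii), $\SPEX(n,\HH)\cap\EX(n,\HH)=\varnothing$ for large $n$.

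Our results do not characterize all spectral-consistent families, and they do not cover the linear surpluses treated in \cite{Byrne,FTZ}. We have also made no attempt to compute $n_0(p,\varepsilon)$. Finally, the families in Theorem \ref{thm:sharp} have many members, which leaves the following question.

\begin{prob}
Are both bounds in \eqref{eq:range} still asymptotically best possible when $\HH$ consists of a single graph?
\end{prob}

\end{document}
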